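\documentclass[12pt, leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Boundary regularity without quadratic separation]{Boundary regularity for the linearized Monge-Amp\`ere equations without quadratic separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove boundary H\"older gradient estimates for the linearized Monge-Amp\`ere equations in $C^{1,\gamma}$ convex domains of $\R^n$. The separation of the potential from its tangent planes on the boundary is only required to lie between $|x-x_0|^p$ and $|x-x_0|^q$, with $p<2+2\gamma/n$ and $q>1$. Both restrictions are sharp, and so is the integrability that we require of the right hand side. The case $p=q=2$, $\gamma=1$ is due to Le and Savin.
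\end{abstract}
\maketitle

\section{Introduction}

We study the behavior at the boundary of solutions to the linearized Monge-Amp\`ere equation
$$L_u v:=\sum_{i,j=1}^n U^{ij}v_{ij}=g$$
in a convex domain $\Omega\subset\R^n$, $n\ge 2$. Here $U=(\det D^2u)(D^2u)^{-1}$, and the potential $u$ is a convex function whose Hessian determinant lies between two positive constants. This condition gives no control on the individual eigenvalues of $U$. Nevertheless, Caffarelli and Guti\'errez \cite{CG} showed that it implies an interior Harnack inequality on the sections of $u$. For interior gradient estimates we refer to \cite{GN,Cu,WZ}.

The counterpart for $L_u$ of Krylov's boundary estimate \cite{K} was found by Le and Savin \cite{LS1}. They proved that if $v$ vanishes on $\p\Omega$ and $g/\tr U$ is bounded, then $\nabla v$ is H\"older continuous along $\p\Omega$. They assumed that $\p\Omega$ is $C^{1,1}$ and that $u$ separates quadratically from its tangent planes:
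\begin{equation}\label{quad}
u(x)-u(x_0)-\nabla u(x_0)\cdot(x-x_0)\sim|x-x_0|^2\qquad\text{for }x,x_0\in\p\Omega .
\end{equation}
In \cite{LS2} they allowed $C^{1,\gamma}$ boundary values and $g\in L^s$, $s>n$, and Le and Nguyen \cite{LN} obtained pointwise and global Sobolev estimates for less integrable $g$. These works keep the hypothesis \eqref{quad}. So do the boundary Harnack inequality of \cite{L1} and the recent global estimates of \cite{GL,CGLWZ}, either directly or through stronger assumptions. The reason is that they rest on Savin's Localization Theorem \cite{S}, by which \eqref{quad} forces the boundary sections of $u$ to be comparable to half-ellipsoids.

Condition \eqref{quad} holds if $\Omega$ is uniformly convex and $\p\Omega$, $u|_{\p\Omega}$ are $C^3$, but it is easily lost. For instance, it fails if $u=0$ on the boundary of $\{\sum|x_i|^r<1\}$ and $r\neq2$.

In this paper we determine exactly which powers can replace the two sides of \eqref{quad}. We show that the boundary H\"older gradient estimate holds in $C^{1,\gamma}$ domains whenever the left hand side of \eqref{quad} lies between multiples of $|x-x_0|^p$ and $|x-x_0|^q$ with
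$$1<q\le 2\le p<2+\frac{2\gamma}{n},$$
and that it fails at both endpoints; see Theorems \ref{main} and \ref{sharp}. For each $p$ we also find the exact range of $s$ for which $g\in L^s$ is allowed. If the upper bound on the separation is dropped altogether, the estimate persists in an intrinsic form: along the boundary, $\nabla v$ is a H\"older function of $\nabla u$ (Theorem \ref{global}).

Under our hypotheses the Localization Theorem is not available, and we do not attempt to describe the shape of the boundary sections. We only prove two one-sided bounds, on their width and on their height. (For other boundary estimates on $u$ with rough data, see \cite{SZ,CTW}.) As in \cite{K,LS1}, we then trap $v$ between two linear functions and improve the gap between their slopes. However, we do this in the sets $\{u<ax_n\}$, which appear in \cite{LS1} as an auxiliary tool, rather than in neighborhoods of the boundary point. We prove a Hopf lemma in these sets at certain good scales $a$, and a counting argument shows that a fixed proportion of the dyadic scales are good. The errors produced at all scales by $g$, the boundary values and the curvature of $\p\Omega$ are absorbed by a single supersolution.

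Section \ref{results} contains the precise statements, and Section \ref{tools} the tools. In Section \ref{potential} we study $u$ near $\p\Omega$. The supersolution and the Hopf lemma are given in Section \ref{sets}. We prove the estimates in Section \ref{proofs} and their sharpness in Section \ref{examples}.

\section{Statement of the main results}\label{results}

Let $\rho\in(0,1)$, let $\Omega\subset B_{1/\rho}$ be open and convex, and write $d(x)=\dist(x,\p\Omega)$. Let $u\in C^{0,1}(\ov\Omega)\cap C^2(\Omega)$ be convex with
\begin{equation}\label{det}
0<\lambda\le\det D^2u\le\Lambda\qquad\text{in }\Omega .
\end{equation}
The other hypotheses are imposed at the points of a set $\Gamma\subset\p\Omega$. Fix $\gamma\in(0,1]$. We assume that at each $x_0\in\Gamma$ there is an inner unit normal $\nu_{x_0}$ such that
\begin{equation}\label{dom}
0\le \pi_{x_0}(x):=(x-x_0)\cdot\nu_{x_0}\le\rho^{-1}|x-x_0|^{1+\gamma}\qquad\text{for all }x\in\p\Omega .
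\end{equation}
An interior tangent ball of radius $\rho$ at $x_0$ gives \eqref{dom} with $\gamma=1$.

As in \cite{LS1}, a {\it tangent plane} at $x_0\in\Gamma$ is an affine function $\ell\le u$ with $\ell(x_0)=u(x_0)$, such that $\ell+\eps\pi_{x_0}\le u$ in $\Omega$ holds for no $\eps>0$. Tangent planes exist because $u$ is Lipschitz. We consider the following conditions, each required for every $x_0\in\Gamma$ and every tangent plane $\ell$ at $x_0$:
\begin{align}
u(x)-\ell(x)&\ge\rho\,|x-x_0|^p&&\text{for all }x\in\p\Omega,\label{low}\\
u(x)-\ell(x)&\le\rho^{-1}|x-x_0|^q&&\text{for all }x\in\p\Omega.\label{up}
\end{align}
If \eqref{up} holds with $q>1$ for one tangent plane at $x_0$, then there is no other. The exponent $p$ and the integrability exponent $s$ of the right hand side will satisfy
\begin{equation}\label{range}
2\le p<2+\frac{2\gamma}{n},\qquad s>s_p:=\frac{np}{2(n-1)-(n-2)p}.
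\end{equation}
Note that $s_2=n$. Our main result is the following.

\begin{thm}\label{main}
Let $0\in\p\Omega$, and assume \eqref{det}--\eqref{range} with $\Gamma=\p\Omega\cap B_\rho$ and $q>1$. Let $v\in C(\ov\Omega\cap B_\rho)\cap W^{2,n}_{loc}(\Omega\cap B_\rho)$ solve
$$\left\{\begin{alignedat}{2}U^{ij}v_{ij}&=g_1+g_2\quad&&\text{in }\Omega\cap B_\rho,\\ v&=\varphi&&\text{on }\p\Omega\cap B_\rho,\end{alignedat}\right.$$
with
$$\mathcal M:=\|v\|_{L^\infty(\Omega\cap B_\rho)}+\|\varphi\|_{C^{1,\gamma}(B_\rho)}+\|g_1/\tr U\|_{L^\infty(\Omega\cap B_\rho)}+\|g_2\|_{L^s(\Omega\cap B_\rho)}<\infty .$$
Then $v$ is differentiable at each $x_0\in\p\Omega\cap B_{\rho/2}$,
$$\|\nabla v\|_{C^{0,\alpha}(\p\Omega\cap B_{\rho/2})}\le C\mathcal M,$$
and
$$|v(x)-v(x_0)-\nabla v(x_0)\cdot(x-x_0)|\le C\mathcal M|x-x_0|^{1+\alpha}\qquad\text{in }\ov\Omega\cap B_\rho .$$
The constants $\alpha\in(0,1)$ and $C$ depend only on $n,\lambda,\Lambda,\rho,\gamma,p,q,s$.
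\end{thm}

Theorem 2.1 of \cite{LS1} is the case $p=q=2$, $\gamma=1$, $\varphi=g_2=0$. We make no claim about the optimal value of $\alpha$.

The role of \eqref{up} is essentially to make $\nabla u$ H\"older continuous. Without it we have the following global estimate.

\begin{thm}\label{global}
Assume \eqref{det}, \eqref{dom}, \eqref{low} and \eqref{range} with $\Gamma=\p\Omega$. Let $v\in C(\ov\Omega)\cap W^{2,n}_{loc}(\Omega)$ solve $L_uv=g_1+g_2$ in $\Omega$, $v=\varphi$ on $\p\Omega$, with
$$\mathcal M:=\|\varphi\|_{C^{1,\gamma}(\ov\Omega)}+\|g_1/\tr U\|_{L^\infty(\Omega)}+\|g_2\|_{L^s(\Omega)}<\infty .$$
Then $V:=(v-\varphi)/d$ satisfies $|V|\le C\mathcal M$ and
\begin{equation}\label{quot}
|V(x)-V(y)|\le C\mathcal M\big(d(x)+d(y)+|\nabla u(x)-\nabla u(y)|\big)^\alpha\qquad\text{for all }x,y\in\Omega .
\end{equation}
If $u\in C^1(\ov\Omega)$, then $v$ is differentiable at the points of $\p\Omega$ and
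$$|\nabla v(x)-\nabla v(y)|\le C\mathcal M|\nabla u(x)-\nabla u(y)|^\alpha\qquad\text{for all }x,y\in\p\Omega .$$
Here $\alpha\in(0,1)$ and $C$ depend only on $n,\lambda,\Lambda,\rho,\gamma,p,s$.
\end{thm}

None of the three strict inequalities on $p$, $q$ and $s$ can be relaxed.

\begin{thm}\label{sharp}
Let $n\ge2$ and $\gamma\in(0,1]$. Theorem \ref{main} fails, with $\varphi=0$, in each of the following cases:

a) $p=2+2\gamma/n$, $q=2$ and $g_1=g_2=0$;

b) $2\le p<2+2\gamma/n$, $q=2$, $g_1=0$ and $s=s_p$;

c) $p=2$, $q=1$ and $g_1=g_2=0$, even if $\det D^2u=1$ and $\Gamma$ is flat.

\noindent Moreover, for $\gamma=1$, $p=2+2/n$, $q=2$, there is a solution with $\varphi=g_2=0$ and $g_1/\tr U$ bounded which has no normal derivative at the origin.
\end{thm}

\begin{rem}\label{zero}
Suppose that $u=0$ on $\p\Omega$ and that
$$\rho|x-x_0|^p\le\pi_{x_0}(x)\le\rho^{-1}|x-x_0|^{1+\gamma}\qquad\text{for all }x,x_0\in\p\Omega,$$
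with $p$ as in \eqref{range}. Then \eqref{det} implies \eqref{low} and \eqref{up} with $q=1+\gamma$ and a smaller $\rho$; see the end of Section \ref{tools}. In particular, our estimates apply in $\{\sum|x_i|^r<1\}$ for $1<r<2+2/n$.
\end{rem}

Theorems \ref{main} and \ref{global} are consequences of a pointwise estimate, in which separation is not mentioned.

\begin{thm}\label{point}
Let $0<\beta<\theta<1$ and $0<h_0\le1\le K$. Let $\Omega\subset\{x_n>0\}\cap B_K$ be open and convex with $0\in\p\Omega$. Let $u\in C(\ov\Omega)\cap C^2(\Omega)$ be a convex function satisfying \eqref{det} and $u\ge u(0)=0$, and put
$$S_h:=\{x\in\Omega:\ u(x)<h\},\qquad b(h):=\sup_{S_h}x_n .$$
Let $v\in C(\ov{S_{h_0}})\cap W^{2,n}_{loc}(S_{h_0})$ with $|v|\le1$. Assume that

(i) $b(h)\ge K^{-1}h^\beta$ for all $h\le h_0$;

(ii) $x_n+|v|\le Ku^\theta$ on $\p\Omega\cap\ov{S_{h_0}}$;

(iii) for each $h\le h_0$ there is $Q\in W^{2,n}_{loc}(S_h\cap\{x_n<h^\beta\})$ with
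$$0\le Q\le Kh^\theta,\qquad L_uQ\le-|L_uv| .$$
Then there is a number $A$, $|A|\le C$, such that
$$|v-Ax_n|\le C(x_n+u^\beta)^{1+\alpha}\qquad\text{in }S_{h_0},$$
where $\alpha>0$ and $C$ depend only on $n,\lambda,\Lambda,\beta,\theta,h_0,K$.
\end{thm}

\begin{rem}
For zero data on a flat boundary and bounded $g$, no rate of separation is needed. Suppose that $x_n=v=0$ on $\p\Omega\cap\ov{S_{h_0}}$, that $|L_uv|\le1$, that $B^+_{1/K}\subset\Omega$, and that $u\le K|x|^q$ in $\Omega$ for some $q>1$. Then Theorem \ref{point} applies with $\beta=1/q$ and $Q=(h-u)/(n\lambda)$, and gives $|v-Ax_n|\le C|x|^{1+\alpha}$.
\end{rem}

\section{The maximum principle and Harnack inequality}\label{tools}

In this section $\Omega$ is a bounded open convex set, and $u\in C(\ov\Omega)\cap C^2(\Omega)$ is convex and satisfies \eqref{det}. Unless stated otherwise, constants depend only on $n,\lambda,\Lambda$.

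We begin with some standard facts about an open convex set $D\subset\Omega$ and an affine function $\ell$ (see \cite{G,L2}). First,
\begin{equation}\label{vol}
|D|\le Ch^{n/2}\qquad\text{if }|u-\ell|\le h\text{ in }D .
\end{equation}
Second, if $u=\ell$ on $\p D$ and $z\in D$, then Aleksandrov's estimate gives
\begin{equation}\label{alex}
(\ell-u)^n(z)\le C(\diam D)^{n-1}|D|\dist(z,\p D).
\end{equation}
We also use it in the following form: for every affine function $\xi\ge0$ in $D$,
\begin{equation}\label{alex2}
(\ell-u)^n(z)\,\sup_D\xi\le C|D|^2\,\xi(z).
\end{equation}
Indeed, \eqref{alex2} is affine invariant, so by John's lemma we may assume $B_1\subset D\subset B_n$. Then $\sup_D\xi\le(n+1)\xi(0)$ and $\xi(0)\dist(z,\p D)\le n\xi(z)$. Finally, if $D\subset\{x_n>0\}$, then
\begin{equation}\label{slab}
|D\cap\{x_n<r\}|\le\frac{nr}{\sup_Dx_n}\,|D| .
\end{equation}
This is seen by shrinking $D$ by the factor $1-r/\sup_Dx_n$ towards a highest point of $\ov D$.

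The operator $L_u$ has continuous coefficients and is locally uniformly elliptic. We call $w$ a {\it supersolution} in $D$ if, near each point, it is the minimum of finitely many $W^{2,n}$ functions $w_i$ with $L_uw_i\le0$ a.e. By \cite[Theorem 9.6]{GT}, a supersolution is constant near any local minimum point. Hence $w\ge0$ on $\p D$ implies $w\ge0$ in $D$. Here and below, lower bounds on $\p D$ are understood in the $\liminf$ sense.

\begin{lem}\label{abp}
Let $D\subset\Omega$ be open and convex.

a) There is a quadratic polynomial $P$ with $0\le P\le C|D|^{2/n}$ and $L_u(u+P)\le0$ in $D$. Consequently, if $w$ is a supersolution in $D$ and $u+w\ge0$ on $\p D$, then
$$u+w\ge-C|D|^{2/n}\qquad\text{in }D .$$

b) If $g\in L^n(D)$, there is $Q\in W^{2,n}_{loc}(D)$ with $L_uQ=-|g|$ and $0\le Q\le C|D|^{1/n}\|g\|_{L^n(D)}$.
\end{lem}

\begin{proof}
Both statements are invariant under volume preserving affine maps, so we may assume $D\subset B_r$ with $r=C(n)|D|^{1/n}$. For a) take $P=\frac12\Lambda^{1/n}(r^2-|x|^2)$, and use $L_uu=n\det D^2u$ and $\tr U\ge n(\det D^2u)^{(n-1)/n}$. For b), solve $L_uQ_k=-|g|$ with zero boundary values in smooth domains $D_k\Subset D$ which exhaust $D$. The ABP estimate gives the stated bound for $Q_k$, and the interior $W^{2,n}$ estimates allow us to pass to a limit \cite[Theorems 9.1, 9.11, 9.15]{GT}.
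\end{proof}

Repeating part a) in dyadic slabs gives a linear lower bound.

\begin{lem}\label{cascade}
Let $D\subset\Omega\cap\{x_n>0\}$ be open and convex, and let $w$ be a supersolution in $D$. Assume $u+w\ge0$ on $\p D$ and $u+w\ge-H$ in $D$, where $H\ge0$. Then for any $r>0$,
$$u+w\ge-\Big(\frac Hr+C\sum_{i\ge0}\frac{|D\cap\{x_n<r_i\}|^{2/n}}{r_i}\Big)x_n\quad\text{in }D,\qquad r_i:=2^{-i}r .$$
\end{lem}

\begin{proof}
The inequality $u+w+A_ix_n\ge0$ in $D\cap\{x_n\ge r_i\}$ holds for $i=0$ with $A_0=H/r$. If it holds for $i$, then Lemma \ref{abp} a) in $D\cap\{x_n<r_i\}$ shows that it holds for $i+1$ with $A_{i+1}=A_i+C|D\cap\{x_n<r_i\}|^{2/n}/r_{i+1}$.
\end{proof}

For $y\in\Omega$ let $S_{y,h}=\{x\in\Omega: u(x)<u(y)+\nabla u(y)\cdot(x-y)+h\}$.

\begin{thm}[Harnack inequality \cite{CG}]\label{harnack}
If $S_{y,h}\Subset\Omega$ and $w\in W^{2,n}_{loc}(S_{y,h})$ is a nonnegative solution of $L_uw=0$, then for each $\tau\in(0,1)$
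$$\sup_{S_{y,\tau h}}w\le C(n,\lambda,\Lambda,\tau)\inf_{S_{y,\tau h}}w .$$
\end{thm}

See also \cite[Chapter 12]{L2}. The theorem is usually stated for one value of $\tau$, and the general case follows by the usual chain of sections.

The next lemma is a quantitative form of Caffarelli's extremal point argument \cite{C}.

\begin{lem}\label{strict}
Let $0\in\p\Omega$, $\Omega\subset B_K$ and $u\ge u(0)=0$. Assume that $x\cdot e\le Ku^\theta$ on $\p\Omega\cap\ov{S_{h_0}}$ for a unit vector $e$ and some $\theta,h_0>0$. Then
$$x\cdot e\le Cu^\eps\qquad\text{in }\Omega,$$
where $\eps>0$ and $C$ depend only on $n,\lambda,\Lambda,K,\theta,h_0$.
\end{lem}

\begin{proof}
Let $k(h)=\sup_{S_h}x\cdot e$. It suffices to find $\mu=\mu(n,\lambda,\Lambda)\in(0,1/8]$ such that
$$k(h/8)\le\max\{(1-\mu)k(h),\,2Kh^\theta\}\qquad\text{for }h\le h_0 .$$
Suppose instead that $k:=k(h)>2Kh^\theta$ and that $z\cdot e\ge(1-\mu)k$ for some $z\in S_{h/8}$. Put
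$$\ell=h\Big(\frac{x\cdot e}{k}-\frac12\Big),\qquad D=\{x\in\Omega: u<\ell\}.$$
If $u(x)\ge h$, then $hx/u(x)\in\ov{S_h}$ by convexity, so $u(x)\ge h\,x\cdot e/k>\ell(x)$. Thus $D\subset S_h\cap\{x\cdot e>k/2\}$, and the hypothesis gives $D\Subset\Omega$. We have $(\ell-u)(z)\ge h/4$. Also $\frac34z\in D$, because $\ell\ge5h/32$ and $u\le3h/32$ at this point. Now \eqref{alex2} with $\xi=k-x\cdot e$, together with \eqref{vol}, gives $(h/4)^nk/4\le Ch^n\mu k$. This is false if $\mu$ is small.
\end{proof}

\begin{proof}[Proof of Remark \ref{zero}]
We have $|\Omega\cap\{\pi_{x_0}<r\}|\le Cr^{1+(n-1)/p}$, and $1+(n-1)/p>n/2$. Lemmas \ref{abp} and \ref{cascade} with $w=0$ give $u\ge-C\pi_{x_0}$. Since $\Omega$ contains a ball of definite size, \eqref{vol} gives $\min u\le-c$. Hence the tangent plane at $x_0$ is $-k\pi_{x_0}$ with $c\le k\le C$, where $c,C$ depend also on $\rho,p,\gamma$.
\end{proof}

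\section{Boundary behavior of the potential}\label{potential}

Here we assume \eqref{det}, \eqref{dom}, \eqref{low} and \eqref{range}. Positive constants depending only on $n,\lambda,\Lambda,\rho,\gamma,p,s$, and on $q$ when \eqref{up} is used, are called {\it universal}. They are denoted by $c,C,\eps$ and may change from line to line.

Since $\Omega$ is bounded, we may increase $p$ slightly, at the cost of replacing $\rho$ in \eqref{low} by a universal $\rho_0$. So we assume $p>2$, and set
\begin{equation}\label{exps}
m:=1+\frac n2(p-2),\qquad\beta:=\frac mp=\frac n2-\frac{n-1}{p},\qquad\theta:=\min\Big\{\frac{1+\gamma}{p},\,1-\frac{n}{2s}\Big\}.
\end{equation}
In these terms \eqref{range} says that
$$1<m<1+\gamma,\qquad\beta<\theta<1 .$$

By \eqref{dom}, $\Omega$ contains the set $\{\pi_{x_0}>\rho^{-1}|x-x_0|^{1+\gamma}\}$. By convexity, $\Omega\cap B_r(x_0)$ then contains a ball of radius $cr$ for every $r\le2/\rho$. Applying \eqref{dom} at the boundary point nearest to $x$ we find
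\begin{equation}\label{dist}
d(x)\le\pi_{x_0}(x)\le d(x)+C|x-x_0|^{1+\gamma}\qquad\text{in }\Omega .
\end{equation}
If $x_0,x_1\in\Gamma$ and $r=|x_0-x_1|$, it follows that $|\pi_{x_0}-\pi_{x_1}|\le Cr^{1+\gamma}$ in $\Omega\cap B_r(x_0)$. Hence
\begin{equation}\label{normal}
|\nu_{x_0}-\nu_{x_1}|\le C|x_0-x_1|^\gamma .
\end{equation}

Let $\ell$ be a tangent plane at $x_0\in\Gamma$. To {\it normalize at $\ell$} means to replace $u$ by $u-\ell$ and to perform a rigid motion after which $x_0=0$ and $\pi_{x_0}=x_n$. Then $u\ge u(0)=0$, and
\begin{equation}\label{bdry}
u\ge\rho_0|x|^p,\qquad x_n+|x|^{1+\gamma}\le Cu^\theta\qquad\text{on }\p\Omega .
\end{equation}
We define $S_h$ and $b(h)$ as in Theorem \ref{point}. First we bound the width of $S_h$, by showing that the separation spreads from $\p\Omega$ to a region of the form $\{x_n\le c|x'|^m\}$, where $x=(x',x_n)$.

\begin{lem}\label{width}
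After normalizing at any tangent plane, we have
$$|x|\le Cu^\eps\quad\text{and}\quad|x|^m\le C(x_n+u^\beta)\qquad\text{in }\Omega .$$
\end{lem}

\begin{proof}
The first bound is Lemma \ref{strict}, with exponent $1/p$, for all unit vectors $e$. For the second, let
$$\Phi:=r^pG(\sigma),\qquad r=|x'|,\quad\sigma=Mx_nr^{-m},\quad G(\sigma)=e^{-\sigma}-e^{-\sigma_0},$$
in the region $D=\{x\in\Omega: Mx_n<\sigma_0r^m\}$. The constants $\sigma_0\ge2$ and $M$ are chosen below. The Hessian of $\Phi$ consists of a $2\times2$ block in the variables $(r,x_n)$ and of the eigenvalue $\Phi_r/r$, repeated $n-2$ times. We compute
\begin{align*}
\Phi_r/r&=r^{p-2}(pG+m\sigma e^{-\sigma}),\qquad\Phi_{nn}=M^2r^{p-2m}e^{-\sigma},\\
\Phi_{rr}&=r^{p-2}\big(p(p-1)G+m(2p-1-m)\sigma e^{-\sigma}+m^2\sigma^2e^{-\sigma}\big),\\
\Phi_{rn}&=-Mr^{p-m-1}(p-m+m\sigma)e^{-\sigma}.
\end{align*}
Thus $\Phi_{rr}\Phi_{nn}-\Phi_{rn}^2=M^2r^{2(p-m-1)}e^{-2\sigma}H(\sigma)$, where
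$$H(\sigma)=p(p-1)(1-e^{\sigma-\sigma_0})+m(m-1)\sigma-(p-m)^2 .$$
Since $1<m<p$, we can fix $\sigma_0$ so large that $H(0)>0$ and $H(\sigma_0)>0$. By concavity $H\ge c$ on $[0,\sigma_0]$. The total power of $r$ in $\det D^2\Phi$ is $(n-2)(p-2)+2(p-m-1)=0$. Therefore $D^2\Phi>0$ and $\det D^2(\rho_0\Phi)\ge cM^2>\Lambda$ in $D$, if $M$ is large.

It follows that $\rho_0\Phi-u$ has no local maximum in $D$. This function is continuous in $\ov D$, because $0\le\Phi\le r^p$. It is nonpositive on $\p D\cap\p\Omega$ by \eqref{bdry}, and on $\p D\cap\Omega$ because $\Phi=0$ there. Hence $u\ge\rho_0\Phi$ in $D$. In particular, at each point of $\Omega$ either $u\ge c|x'|^p$ or $|x'|^m\le Mx_n$. As $p\beta=m$ and $x_n^m\le Cx_n$, the lemma follows.
\end{proof}

We call a tangent plane $\ell$ at $x_0\in\Gamma$ {\it accessible} if $u-\ell\ge a\pi_{x_0}$ on $\p\Omega$ for some $a>0$. This is a qualitative condition, and no constant below depends on $a$. For such planes we bound the height of $S_h$.

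\begin{lem}\label{height}
After normalizing at an accessible tangent plane, $b(h)\ge ch^\beta$ for all $h\le c$.
\end{lem}

\begin{proof}
Suppose that $b(h)\le T=\tau h^\beta$ with $\tau\le1$. Lemma \ref{width} gives $|S_h|\le CTh^{(n-1)/p}=C\tau h^{n/2}$. Let
$$E:=\sup_{\p\Omega\cap\ov{S_h}}(x_n-Tu/h)^+ .$$
By \eqref{bdry}, $E\le Ch^\theta$. Since $u+\frac hT(E-x_n)\ge0$ on $\p S_h$, Lemma \ref{abp} a) yields
\begin{equation}\label{step}
b(h/2)\le\Big(\frac12+C_1\tau^{2/n}\Big)T+E .
\end{equation}
Fix a universal $\tau_*\le1$ with $\frac12+C_1\tau_*^{2/n}<2^{-\beta}$. As $\theta>\beta$, \eqref{step} shows that, for $h\le c$, the inequality $b(h)\le\tau_*h^\beta$ implies $b(h/2)\le\tau_*(h/2)^\beta$.

Assume that this inequality holds for some $h\le c$, and let $h_j=2^{-j}h$. Then $\tau_j:=b(h_j)/h_j^\beta\le\tau_*$ for all $j$. By the definition of a tangent plane, for each $\delta>0$ there is $x\in\Omega$ with $u(x)<\delta x_n$. By convexity the same holds on the segment $(0,x]$. Hence
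\begin{equation}\label{infty}
b(h_j)/h_j\to\infty .
\end{equation}
Since $u\ge ax_n$ on $\p\Omega$, the choice $T=b(h_j)$ gives $E=0$ for large $j$. For these $j$, \eqref{step} becomes
$$\frac{b(h_{j+1})}{h_{j+1}}\le\big(1+2C_1\tau_j^{2/n}\big)\frac{b(h_j)}{h_j}.$$
By the choice of $\tau_*$, this implies that $\tau_j$ decays geometrically. The same inequality then shows that $b(h_j)/h_j$ is bounded, contrary to \eqref{infty}.
\end{proof}

Next we attach an accessible plane to each point near the boundary.

\begin{lem}\label{attach}
Let $y\in\Omega$ with $d(y)\le c$. Assume either that $\Gamma=\p\Omega$, or that the hypotheses of Theorem \ref{main} hold and $y\in B_{3\rho/4}$. Then there is an accessible tangent plane $\ell$ at a point $x_0\in\Gamma$ such that
$$|y-x_0|+|\nabla u(y)-\nabla\ell|\le Cd(y)^\eps,\qquad(u-\ell)^\beta(y)\le C\pi_{x_0}(y).$$
\end{lem}

\begin{proof}
Let $\ell'=u(y)+\nabla u(y)\cdot(x-y)+h$, where $h>0$ is the largest number for which $\ell'\le u$ on $\p\Omega$. Let $x_0\in\p\Omega$ be a point of equality. Then $x_0\in\p S_{y,h}$, $u=\ell'$ on $\p S_{y,h}$, and \eqref{alex} gives $h\le Cd(y)^{1/n}$.

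In the second case we must check that $x_0\in\Gamma$. Let $\bar y\in\Gamma$ be a boundary point nearest to $y$, and let $\bar\ell$ be the tangent plane there. By \eqref{up} and convexity along the chord from $\bar y$ through $y$, we have $(u-\bar\ell)(y)\le Cd(y)$. The affine function $\xi=\ell'-\bar\ell$ is nonnegative in $S_{y,h}$, and $\xi(y)\le Cd(y)^{1/n}$. By \eqref{low}, \eqref{alex2} and \eqref{vol},
$$\rho_0|x_0-\bar y|^p\le(u-\bar\ell)(x_0)=\xi(x_0)\le C\xi(y)\le Cd(y)^{1/n}.$$
So $x_0\in\Gamma$ if $d(y)$ is small.

Let $a=\sup_\Omega(\ell'-u)/\pi_{x_0}>0$. This number is finite, because $\ell'-u$ is Lipschitz and nonpositive on $\p\Omega$, and $d\le\pi_{x_0}$. Then $\ell:=\ell'-a\pi_{x_0}$ is an accessible tangent plane at $x_0$. After normalizing at $\ell$,
$$\nabla u(y)=ae_n,\qquad h=\max_\Omega(ax_n-u)=ay_n-u(y).$$
In particular $a\,b(h)\le2h$, and Lemma \ref{height} gives $a\le Ch^{1-\beta}\le C(ay_n)^{1-\beta}$. It follows that $u^\beta(y)\le(ay_n)^\beta\le Cy_n$ and that $a\le Cd(y)^\eps$. Finally $|y|\le Cu(y)^\eps\le Ca^\eps$ by Lemma \ref{width}.
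\end{proof}

The last lemma of this section is the only place where we need $q>1$.

\begin{lem}\label{gradu}
Assume \eqref{up} with $q>1$. If $\ell_0,\ell_1$ are accessible tangent planes at $x_0,x_1\in\Gamma$, then $|\nabla\ell_0-\nabla\ell_1|\le C|x_0-x_1|^\eps$.
\end{lem}

\begin{proof}
Normalize at $\ell_0$. We claim that $u\le C|x|^{1+\eps}$ in $\Omega$. Since $u\le C$ by \eqref{up} and convexity, we may assume that $r=|x|$ is small. Fix $\sigma>0$ with $q(1-\sigma\beta)>1$. By Lemma \ref{height} there is $z\in\Omega$ with $u(z)<r^\sigma$ and $z_n\ge cr^{\sigma\beta}\ge2r$. Write $x=\tau z+(1-\tau)\bar x$ with $\bar x\in\p\Omega$ and $\tau\in(0,1)$. Then $\tau\le x_n/z_n\le\min\{\frac12,Cr^{1-\sigma\beta}\}$, and so $|\bar x|\le Cr^{1-\sigma\beta}$. Convexity and \eqref{up} give
$$u(x)\le Cr^{1+\sigma(1-\beta)}+Cr^{q(1-\sigma\beta)},$$
which proves the claim. Using it for both planes, with $r=|x_0-x_1|$, we get $|\ell_0-\ell_1|\le Cr^{1+\eps}$ in $\Omega\cap B_r(x_0)$. This set contains a ball of radius $cr$, and the lemma follows.
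\end{proof}

\section{The sets $T_a$ and their main properties}\label{sets}

In this section $u$, $v$ and $\Omega$ are as in Theorem \ref{point}, and universal constants depend only on $n,\lambda,\Lambda,\beta,\theta,h_0,K$. We put $\kappa=(\beta+\theta)/2$. We start with the barrier that absorbs the error terms.

\begin{lem}[Supersolution]\label{super}
There are universal constants $h_1\le h_0$, $\delta\le1$, $C_0$, and a function $W$ in $D_1:=S_{h_1}\cap\{x_n<\delta h_1^\beta\}$, such that $W\pm v$ are supersolutions and
$$u^\kappa-Cx_n^{\kappa/\beta}\le W\le C(u^\kappa+x_n^{\kappa/\beta}),\qquad|v|\le W+C_0x_n\qquad\text{in }D_1 .$$
\end{lem}

\begin{proof}
Define $\mu$ by $4\mu^{1-\kappa}=1/2$, and for $j\ge1$ let
$$h_j=\mu^{j-1}h_1,\qquad D_j=S_{h_j}\cap\{x_n<\delta h_j^\beta\}.$$
By (i), \eqref{slab} and \eqref{vol}, $|D_j|\le C\delta h_j^{n/2}$. We fix $\delta$ so that the polynomial $P_j$ given by Lemma \ref{abp} a) in $D_j$ satisfies $0\le P_j\le\mu h_j$. We fix $h_1$ so that the function $Q_j$ given by (iii) for $h=h_j$ satisfies $0\le Q_j\le\mu h_j^\kappa$. Define $M$ by $M\delta(\mu^{\beta-\kappa}-1)=1$, and let
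$$W_j:=h_j^{\kappa-1}(u+P_j)+Q_j+\mu h_j^\kappa-Mh_j^{\kappa-\beta}x_n\qquad\text{in }D_j .$$
Then $L_uW_j\le-|L_uv|$. In $D_{j+1}$ we have $W_j\le4\mu h_j^\kappa-Mh_j^{\kappa-\beta}x_n$, and therefore
$$W_{j+1}-W_j\ge h_{j+1}^\kappa\Big(\frac{u}{h_{j+1}}+\frac{x_n}{\delta h_{j+1}^\beta}-\frac12\Big).$$
The right hand side is positive near $\p D_{j+1}\cap\Omega$. So the function
$$\widetilde W(x):=\min\{W_j(x):\ j\text{ such that }x\in D_j\}$$
equals $\min\{W_1,\dots,W_k\}$ near any point of $D_k\setminus D_{k+1}$. Hence $C_1\widetilde W\pm v$ are supersolutions in $D_1$ for every $C_1\ge1$.

In $D_k\setminus D_{k+1}$ we have $\widetilde W\le W_k\le4h_k^\kappa\le C(u^\kappa+x_n^{\kappa/\beta})$. On the other hand, in $D_j$,
$$W_j\ge\frac\mu2u^\kappa+\Big(\frac\mu2h_j^\kappa-Mh_j^{\kappa-\beta}x_n\Big)\ge\frac\mu2u^\kappa-Cx_n^{\kappa/\beta},$$
since the bracket is negative only if $h_j^\beta\le Cx_n$. Let $W=C_1\widetilde W$ with $C_1\mu/2=K+h_1^{-\kappa}$. By (ii) and $|v|\le1$, we have $W+C_0x_n\pm v\ge0$ on $\p D_1$ if $C_0$ is large. The maximum principle finishes the proof.
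\end{proof}

For $a>0$ we introduce the convex sets
$$T_a:=\{x\in\Omega:\ u(x)<ax_n\},\qquad t(a):=\sup_{T_a}x_n .$$
If $x\in T_a$, then $(0,x]\subset T_a$. Thus $x_n$ takes all values in $(0,t(a))$ on $T_a$. Below, $a\le a_0$, where $a_0$ is a small universal constant. With $N:=\beta/(1-\beta)$ we have
\begin{equation}\label{ta}
ca^N\le t(a)\le Ca^\eps .
\end{equation}
The upper bound follows from $T_a\subset S_{Ka}$, (ii) and Lemma \ref{strict}. For the lower bound, define $h$ by $2Kh^{1-\beta}=a$. By (i) there is $z\in S_h$ with $z_n\ge h^\beta/(2K)=h/a$, and this point lies in $T_a$.

By \eqref{ta}, $T_a\subset D_1$, and $u\le a\,t(a)\le Ct(a)^{1/\beta}$ in $T_a$. Lemma \ref{super} and (ii) now give
\begin{equation}\label{err}
\sup_{T_a}|W|+\sup_{\p\Omega\cap\ov{T_a}}x_n\le Ct(a)^{\kappa/\beta}\le Ca^{\eps_1}t(a)
\end{equation}
for a universal $\eps_1>0$.

We say that $a$ is {\it good} if
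\begin{equation}\label{good}
t(2^{-i}a)\ge2^{-2Ni}\,t(a)\qquad\text{for all integers }i\ge0 .
\end{equation}
For a given $a$, and $\eta>0$, we write
$$\Sigma_\eta:=\{x\in\Omega:\ ax_n-u>\eta\,a\,t(a)\}\subset T_a .$$

\begin{lem}[Hopf lemma]\label{hopf}
There is a universal $\eta_0>0$ with the following property. Let $a\le a_0$ be good and $\eta\le\eta_0$. If $w\ge0$ is a supersolution in $T_a$ with $w\ge x_n$ in $\Sigma_\eta$ and on $\p\Omega\cap\ov{T_a}$, then
$$w\ge x_n/4\qquad\text{in }T_{a/2}.$$
\end{lem}

\begin{proof}
Write $t=t(a)$ and $\sigma=1/(2N+1)$. Given $0<r\le t$, choose the integer $i\ge0$ with $2^i\le(t/r)^\sigma<2^{i+1}$. By \eqref{good}, $t(2^{-i}a)\ge2^{-2Ni}t\ge2^ir$. The points of $T_{2^{-i}a}$ with $x_n<2^ir$ belong to $S_{ar}$, so
$$b(ar)\ge2^ir\ge\tfrac12r(t/r)^\sigma .$$
Since $T_a\cap\{x_n<r\}\subset S_{ar}$, we deduce from \eqref{slab} and \eqref{vol} that
\begin{equation}\label{thin}
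|T_a\cap\{x_n<r\}|\le C(r/t)^\sigma(ar)^{n/2}.
\end{equation}

The function $u+a(w-x_n)$ is nonnegative on $\p T_a$ and in $\Sigma_\eta$, and it is at least $-\eta at$ in $T_a\setminus\Sigma_\eta$. We apply Lemma \ref{cascade} with $r=\tau t$, $\tau\le1$, and sum the series using \eqref{thin}:
$$u+a(w-x_n)\ge-\Big(\frac\eta\tau+C\tau^{2\sigma/n}\Big)ax_n\qquad\text{in }T_a .$$
We choose $\tau$, and then $\eta_0$, so that the bracket is at most $1/4$. Since $u<ax_n/2$ in $T_{a/2}$, the lemma follows.
\end{proof}

\begin{prop}\label{improve}
There are universal constants $a_0$, $c_2\in(0,1)$ and $C_2$ such that the following holds. Let $a\le a_0$ be good, and suppose that
$$A^-x_n-W\le v\le A^+x_n+W\qquad\text{in }T_a,$$
where $|A^\pm|\le C_0$ and $\omega:=A^+-A^-\ge C_2a^{\eps_1}$. Then these inequalities hold in $T_{a/2}$ with $[A^-,A^+]$ replaced by a subinterval of length $(1-c_2)\omega$.
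\end{prop}

\begin{proof}
Let $t=t(a)$, $E=\sup_{T_a}|W|$, $c_0=2^{-1-2N}$ and $\eta=\min\{\eta_0,c_0/2\}$. Let $y$ be a maximum point of $ax_n-u$ in $\ov{T_a}$. By \eqref{good},
$$at\ge ay_n\ge ay_n-u(y)\ge\frac a2\,t(a/2)\ge c_0at .$$
By \eqref{err}, $ax_n-u\le\eta at/4$ on $\p\Omega\cap\ov{T_a}$ if $a_0$ is small. Hence $y\in\Omega$, and for some $h>0$ and $\tau\le1-\eta/2$,
$$\Sigma_{\eta/2}=S_{y,h}\Subset\Omega,\qquad\Sigma_\eta=S_{y,\tau h}.$$

Let $\bar v$ solve $L_u\bar v=0$ in $\Sigma_{\eta/2}$ with $\bar v=v$ on $\p\Sigma_{\eta/2}$ (see \cite[Corollary 9.18]{GT}). The maximum principle for $W\pm(v-\bar v)$ gives $|v-\bar v|\le2E$. Therefore
$$\bar v-A^-x_n+3E\qquad\text{and}\qquad A^+x_n-\bar v+3E$$
are nonnegative solutions in $\Sigma_{\eta/2}$. Their sum at $y$ is at least $\omega y_n\ge c_0\omega t$. By Theorem \ref{harnack}, one of them is at least $2c_1\omega t$ in $\Sigma_\eta$, with $c_1\le1$ universal. The two cases are symmetric, so assume it is the first.

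Consider the nonnegative supersolution $w=v-A^-x_n+W$ in $T_a$. If $C_2$ is large, then $6E\le c_1\omega t$ by \eqref{err}, and so
$$w\ge2c_1\omega t-6E\ge c_1\omega x_n\qquad\text{in }\Sigma_\eta .$$
On $\p\Omega\cap\ov{T_a}$ we have $u\le Ka_0$. There, Lemma \ref{super} and (ii) give
$$w-c_1\omega x_n\ge u^\kappa-Cu^\theta\ge0$$
if $a_0$ is small. Lemma \ref{hopf}, applied to $w/(c_1\omega)$, shows that $A^-$ can be replaced by $A^-+c_1\omega/4$ in $T_{a/2}$.
\end{proof}

We now fix $a_0$ and put $a_j=2^{-j}a_0$. The last lemma is a case of Pliss' lemma \cite{P}, and we include its proof.

\begin{lem}\label{count}
For each $J\ge1$, at least $J/2-C$ of the numbers $a_0,\dots,a_{J-1}$ are good.
\end{lem}

\begin{proof}
Let $\phi(j)=-\log_2t(a_j)-2Nj$. Since $t$ is monotone, $\phi(j+1)\ge\phi(j)-2N$. By \eqref{ta}, $\phi(j)\le C-Nj$ and $\phi(0)\ge-C$. Put $F(j)=\max_{i\ge j}\phi(i)$, so that $a_j$ is good exactly when $F(j)=\phi(j)$. If $a_j$ is not good, then $F(j+1)=F(j)$. If it is good, then $F(j+1)\ge F(j)-2N$. Since $F(0)-F(J)\ge NJ-C$, the lemma follows.
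\end{proof}

\section{Proofs of Theorems \ref{point}, \ref{main} and \ref{global}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{point}]
We construct nested intervals $[A_j^-,A_j^+]$, of length $\omega_j$, such that
$$A_j^-x_n-W\le v\le A_j^+x_n+W\qquad\text{in }T_{a_j}.$$
By Lemma \ref{super} we can start with $[-C_0,C_0]$. If $a_j$ is good and $\omega_j\ge C_2a_j^{\eps_1}$, the next interval is given by Proposition \ref{improve}. Otherwise we keep the same interval.

By Lemma \ref{count}, $a_j$ is good for at least $J/4-C$ indices $j\in[J/4,J)$. If $\omega_j<C_2a_j^{\eps_1}$ for one of them, then $\omega_J\le C2^{-\eps_1J/4}$. If not, then $\omega_J\le C(1-c_2)^{J/4}$. In both cases $\omega_J\le Ca_J^{\sigma}$ for a universal $\sigma\in(0,1)$. Let $A$ be the common point of the intervals. We claim that
\begin{equation}\label{almost}
|v-Ax_n|\le C(u/x_n)^\sigma x_n+W\qquad\text{in }D_1 .
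\end{equation}
If $x\notin T_{a_0}$, then $u/x_n\ge a_0$, and \eqref{almost} follows from Lemma \ref{super}. If $x\in T_{a_0}$, then by \eqref{ta} there is a last $j$ with $x\in T_{a_j}$. For this $j$ we have $a_j\le2u/x_n$, and \eqref{almost} follows again.

With $Z=x_n+u^\beta$, the right hand side of \eqref{almost} is at most $CZ^{1+\sigma(1/\beta-1)}+CZ^{\kappa/\beta}$. This proves the theorem in $D_1$. In $S_{h_0}\setminus D_1$ it is trivial, since $Z\ge c$ there.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{global}]
We return to the notation of Section \ref{potential}, and assume $\mathcal M=1$. The exponent $\alpha$ may decrease from line to line. In the setting of Theorem \ref{global} we have $|v|\le C$, by comparison with $1+\frac12(\rho^{-2}-|x|^2)+Q$, where $Q$ is given by Lemma \ref{abp} b) for $g_2$. In the setting of Theorem \ref{main} we only consider tangent planes at points of $B_{7\rho/8}$. In both cases we write $V=(v-\varphi)/d$.

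{\it Step 1: the expansion at an accessible plane.} Normalize at an accessible tangent plane $\ell$. By Lemma \ref{width}, $S_{h_0}\subset B_{\rho/16}$ for a small universal $h_0$. We check the hypotheses of Theorem \ref{point} for $c\,(v-\varphi(0)-\nabla\varphi(0)\cdot x)$, with $\beta,\theta$ as in \eqref{exps}. Condition (i) is Lemma \ref{height}, and (ii) follows from \eqref{bdry}. For (iii), let $D=S_h\cap\{x_n<h^\beta\}$. By Lemma \ref{width}, $D\subset B_r$ with $r=Ch^{1/p}$, and $|D|\le Ch^{n/2}$. Take
$$Q=\tfrac12(r^2-|x|^2)+Q',$$
where $Q'$ is given by Lemma \ref{abp} b) for $g_2$ in $D$. Then $L_uQ=-\tr U-|g_2|\le-|L_uv|$. By H\"older's inequality,
$$0\le Q\le Ch^{2/p}+C|D|^{\frac2n-\frac1s}\le Ch^\theta .$$

So Theorem \ref{point} applies. By Lemma \ref{width}, $|x|^{1+\gamma}\le C(x_n+u^\beta)^{(1+\gamma)/m}$, and $(1+\gamma)/m>1$. Using also \eqref{dist} and $\varphi\in C^{1,\gamma}$, we obtain a number $A_\ell$, $|A_\ell|\le C$, such that
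$$|v-\varphi-A_\ell\,d|+|x_n-d|\le C(x_n+u^\beta)^{1+\alpha}\qquad\text{in }S_{h_0}.$$
Where $u^\beta\le Cx_n$ and $x_n$ is small, this gives $d\ge x_n/2$, and we may divide by $d$. In the original coordinates the conclusion reads
\begin{equation}\label{VA}
|V(x)-A_\ell|\le Cd(x)^\alpha\qquad\text{if }\ (u-\ell)^\beta(x)\le C'\pi_{x_0}(x)\ \text{ and }\ \pi_{x_0}(x)\le c .
\end{equation}
Here $C'$ is any given universal constant, and $c$, $C$ depend on it.

{\it Step 2: comparison of two planes.} Let $\ell_0,\ell_1$ be tangent planes at $x_0,x_1$, and let $\delta=|\nabla\ell_0-\nabla\ell_1|$. The function $\ell_0-\ell_1$ is nonnegative at $x_0$ and nonpositive at $x_1$, so $|\ell_0-\ell_1|\le C\delta$ in $\ov\Omega$. By \eqref{low},
\begin{equation}\label{xx}
\rho_0|x_0-x_1|^p\le(\ell_1-\ell_0)(x_1)\le C\delta .
\end{equation}
We claim that if both planes are accessible, then
\begin{equation}\label{AA}
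|A_{\ell_0}-A_{\ell_1}|\le C|\nabla\ell_0-\nabla\ell_1|^\alpha .
\end{equation}
We may assume $0<\delta\le c$. Put $h=\delta^{\gamma/p}$. By \eqref{xx} and \eqref{normal},
$$|\ell_0-\ell_1|+|\pi_{x_0}-\pi_{x_1}|\le Ch\qquad\text{in }\Omega .$$
By Lemma \ref{height} and convexity there is $z\in\Omega$ with $(u-\ell_0)(z)<h$ and $\pi_{x_0}(z)=ch^\beta$. Then $(u-\ell_1)(z)\le Ch$, and $\pi_{x_1}(z)$ is comparable to $h^\beta$, because $\beta<1$. So \eqref{VA} applies at $z$ for both planes, and gives $|A_{\ell_0}-A_{\ell_1}|\le Ch^{\alpha\beta}$. This proves \eqref{AA}.

{\it Step 3: conclusion.} Let $y\in\Omega$ with $d(y)\le c$, and with $y\in B_{3\rho/4}$ in the local case. Let $\ell_y$ be the plane given by Lemma \ref{attach}, and $x_y$ its point of tangency. By that lemma and \eqref{VA},
\begin{equation}\label{Vy}
|V(y)-A_{\ell_y}|+|y-x_y|+|\nabla u(y)-\nabla\ell_y|\le Cd(y)^\alpha .
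\end{equation}

In the setting of Theorem \ref{global} it follows that $|V|\le C$ in $\Omega$. Estimate \eqref{quot} follows from \eqref{AA} and \eqref{Vy} if $d(x),d(y)\le c$, and it is trivial otherwise. If $u\in C^1(\ov\Omega)$, then \eqref{quot} shows that $V$ has a limit $V(x_0)$ at each $x_0\in\p\Omega$. Since $v=\varphi+Vd$, we see from \eqref{dist} that $v$ is differentiable at $x_0$, with
\begin{equation}\label{grad}
\nabla v(x_0)=\nabla\varphi(x_0)+V(x_0)\nu_{x_0}.
\end{equation}
The last assertion of Theorem \ref{global} follows from \eqref{quot}, \eqref{normal} and \eqref{xx}.

In the setting of Theorem \ref{main} we combine \eqref{AA} and \eqref{Vy} with Lemma \ref{gradu}. For $x,y\in\Omega\cap B_{3\rho/4}$ with $d(x),d(y)\le c$, we obtain
$$|V(x)|\le C,\qquad|V(x)-V(y)|\le C\big(d(x)+d(y)+|x-y|\big)^\alpha .$$
Hence $V$ has a limit at each $x_0\in\p\Omega\cap B_{\rho/2}$, and $|V(x)-V(x_0)|\le C|x-x_0|^\alpha$ for $|x-x_0|\le c$. As before \eqref{grad} holds, and both estimates of Theorem \ref{main} follow from $v=\varphi+Vd$, \eqref{dist} and \eqref{normal}.
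\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{examples}

For a) and b) we use homogeneous potentials, in the spirit of Wang's examples \cite{W1,W2}. Let $2\le p\le2+2/n$ and $m=1+\frac n2(p-2)$, so that $1\le m\le2$ and $m<p$. Define $R(0)=0$, define $R(x)>0$ for $x\ne0$ by
$$|x'|^2R^{-2/m}+x_n^2R^{-2}=1,$$
and put
$$r:=R^{1/m},\qquad u:=R^{p/m}=r^p .$$
The function $r$ is smooth away from $0$, and homogeneous of degree one under the dilations $(x',x_n)\mapsto(\tau x',\tau^mx_n)$. Moreover $\{R<1\}=B_1$.

For $t>0$, the inequality $R(x)\le t$ is equivalent to $|x'|^2t^{1-2/m}+x_n^2t^{-1}\le t$. The left hand side is convex in $(x,t)$, because $0\le2/m-1\le1$. Hence $R$ is convex. Its level sets are ellipsoids and $p/m>1$, so $u\in C^1(\R^n)$ and $D^2u>0$ away from $0$. By homogeneity $D^2u$ is comparable to
$$\operatorname{diag}(r^{p-2},\dots,r^{p-2},r^{p-2m}),$$
whose determinant is $1$. Thus \eqref{det} holds, and $L_u$ lowers the degree of homogeneity by $p$.

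For $0\le\delta\le1$ let
$$\Omega_\delta:=B_1\cap\{x_n>\delta|x'|^m\}.$$
We check \eqref{low}, and \eqref{up} with $q=2$, for $x_0\in\p\Omega_\delta\cap B_{1/2}$, with constants independent of $\delta$. In $B_1$ we have $D^2u\ge c|x|^{p-2}I$, and integration along the segment $[x_0,x]$ gives \eqref{low}. For \eqref{up} it suffices to consider $x$ on the graph $\{x_n=\delta|x'|^m\}$, which is invariant under the dilations. Let $\tau=\max\{|x'|,|x_0'|\}\le1$. Then
$$u(x)-u(x_0)-\nabla u(x_0)\cdot(x-x_0)\le C\tau^{p-2}|x'-x_0'|^2 .$$
Indeed, by scaling we may take $\tau=1$, and then either $|x'-x_0'|\ge1/2$ or the segment stays away from the origin. Finally, \eqref{dom} holds uniformly in $\delta$ if $m=1+\gamma$, and for every $\gamma$ if $\delta=0$.

\begin{proof}[Proof of a)]
Here $m=1+\gamma$. Let $\delta>0$ be small. Solve $L_uv=0$ in $\Omega_\delta\cap\{x_n>1/k\}$ with the boundary values of the concave function $x_n-\delta|x'|^m$, and let $k\to\infty$ along a subsequence. Comparison with affine functions shows that the limit $v_\delta$, which solves $L_uv_\delta=0$ in $\Omega_\delta$, satisfies
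$$(x_n-\delta)^+\le v_\delta\le x_n-\delta|x'|^m .$$
So $0\le v_\delta\le1$, $v_\delta$ vanishes continuously on $\p\Omega_\delta\cap B_1$, and $v_\delta(2\delta e_n)\ge\delta$.

We claim that $\nabla v_\delta(0)=0$. Let $w$ be any solution of $L_uw=0$ in $\Omega_\delta$ which vanishes on $\p\Omega_\delta\cap B_1$ and satisfies $0\le w\le x_n$. Near the compact connected set $F=\ov{\Omega_\delta}\cap\{R=1/2\}\subset\{x_n>0\}$, the operator is uniformly elliptic, and both its coefficients and $\p\Omega_\delta$ are smooth. By the classical boundary estimates, $w\le x_n/2$ at the points of $F$ within a fixed distance of $\p\Omega_\delta$. The Harnack inequality for $x_n-w$ then gives $w\le(1-c_\delta)x_n$ on $F$, with $c_\delta>0$ independent of $w$. By the maximum principle the same holds in $\Omega_\delta\cap\{R<1/2\}$. Rescaling and iterating, we get
$$0\le v_\delta\le(1-c_\delta)^jx_n\qquad\text{in }\Omega_\delta\cap\{R<2^{-j}\},$$
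which proves the claim.

The estimate of Theorem \ref{main} would now give $\delta\le v_\delta(2\delta e_n)\le C\delta^{1+\alpha}$, with $C$ and $\alpha$ independent of $\delta$. This is false for small $\delta$.

For the last assertion of the theorem, take $m=2$ and $v=(x_n-|x'|^2)\sin(\log R)$ in $\Omega_1$. By homogeneity $|L_uv|\le Cr^{2-p}\le C\tr U$, while $v(te_n)=t\sin(\log t)$.
\end{proof}

\begin{proof}[Proof of b)]
In $\Omega_0=B_1^+$ take $v=x_n\log(1-\log R)$. This function is continuous and vanishes on $\{x_n=0\}$, and $v(te_n)/t\to\infty$ as $t\to0$. Since $L_ux_n=0$,
$$|L_uv|\le C\frac{r^{m-p}}{1-\log r}.$$
We have $|\{r<\tau\}|=C\tau^{np/2}$ and $s_p(p-m)=np/2$. Therefore
$$\int_{\Omega_0}|L_uv|^{s_p}\,dx\le C\int_0^1\frac{d\tau}{\tau(1-\log\tau)^{s_p}}<\infty .$$
\end{proof}

\begin{proof}[Proof of c)]
In the plane of the variables $(x_1,x_n)$ let $\psi=|x_1|+\frac12(x_1^2+x_n^2)$. Let $w$ be the convex Aleksandrov solution of $\det D^2w=1$ in the half-disc $B_2^+$ with $w=\psi$ on $\p B_2^+$. It exists because the boundary values are those of a continuous convex function \cite{H}. It is smooth in $B_2^+$, since solutions in two dimensions are strictly convex (see \cite{G,L2}). By comparison $w\ge\psi$. Hence $w$, extended by $\psi$ outside $B_2^+$, is convex in $\R^2$, and so $w$ is Lipschitz. Put
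$$u(x):=w(x_1,x_n)+\frac12\sum_{1<i<n}x_i^2\qquad\text{in }\Omega=B_1^+\subset\R^n .$$
Then $\det D^2u=1$ and $u(x',0)=|x_1|+\frac12|x'|^2$.

The tangent planes at points $x_0\in\ov{B_{1/2}}\cap\{x_n=0\}$ have bounded slopes, because $u$ is Lipschitz. So \eqref{up} holds with $q=1$. Any supporting plane $\ell$ at such a point satisfies $u-\ell\ge\frac12|x-x_0|^2$ on $\{x_n=0\}$. By strict convexity it also satisfies $u-\ell>0$ in $\ov\Omega\cap\{x_n>0\}$. By compactness, $u-\ell\ge c$ on $\p\Omega\cap\p B_1$ for all the tangent planes above. Thus \eqref{low} holds with $p=2$.

Now let $v=x_nu_1$. This function is bounded, vanishes continuously on $\{x_n=0\}$, and
$$L_uv=x_n\,\p_1(\det D^2u)+2U^{nj}u_{1j}=0 .$$
By convexity, $v/x_n=u_1(x',x_n)$ tends to $x_1+\operatorname{sign}x_1$ as $x_n\to0$, if $x_1\ne0$. So the normal derivative of $v$ jumps across $\{x_1=0\}$.
\end{proof}

\end{document}
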